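\documentclass[a4paper,USenglish,cleveref,autoref]{lipics-v2021}
\hideLIPIcs
\nolinenumbers

\title{Covering Polygons with Small Pieces: A Faster Scheme and Nearly Matching Lower Bounds}
\author{Claude}{}{}{}{}
\date{Autonomous unpublished manuscript}
\authorrunning{Claude}
\Copyright{}

\newcommand{\eps}{\varepsilon}
\newcommand{\OPT}{\mathrm{OPT}}
\newcommand{\poly}{\mathrm{poly}}
\newcommand{\cA}{\mathcal A}
\newcommand{\cF}{\mathcal F}
\newcommand{\cL}{\mathcal L}
\newcommand{\cO}{\mathcal O}
\newcommand{\SmallCover}{\textsc{Small-Cover}}
\newcommand{\SmallPartition}{\textsc{Small-Partition}}
\newcommand{\SumTiling}{\textsc{Sum-Tiling}}

\begin{document}
\maketitle

\begin{abstract}
We consider covering a polygon, which may have holes, by as few connected subpolygons as possible, each fitting in an axis-aligned unit square. Aamand et al.\ [SoCG 2026] gave a PTAS whose exponent is quadratic in $1/\eps$. We give one with running time $(n+\OPT)^{O(1/\eps)}(s+1)^{O(1/\eps^2)}$, where $n$ is the number of vertices and $s$ is the number of lines supporting edges that are not axis-parallel. For orthogonal polygons, the exponent thus drops to $O(1/\eps)$. The same drop holds for all polygons if the squares may be slightly enlarged, and for discrete set cover with arbitrary non-piercing regions.

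Both exponents are nearly optimal. Unless 3-SAT can be solved in time $2^{N^{1-\Omega(1)}}$, no scheme has exponent $(1/\eps)^{1-\Omega(1)}$ for orthogonal polygons, and none has exponent $(1/\eps)^{2-\Omega(1)}$ once edges of slope $\pm1$ are allowed. There is no efficient PTAS, even for orthogonal polygons, unless $\mathrm{FPT}=\mathrm{W}[1]$.
\end{abstract}

\section{Introduction}
An object that exceeds the working area of a cutter or printer has to be made in several parts, preferably few. In a planar model studied by Abrahamsen and Rasmussen~\cite{AR}, the object is a polygon $P$, and each part must be connected and fit in an axis-aligned unit square. Minimizing the number of parts is NP-hard already for simple polygons~\cite{AS}.

Aamand, Abrahamsen, Browne, Goswami, Kasthurirangan, Kleist, Mitchell, Polishchuk, and Stade~\cite{Aam} proved that the covering and partitioning versions have the same optimum, and they gave a PTAS that also handles holes. They state its running time as $(nD)^{\poly(1/\eps)}$, where $P$ has $n$ vertices and meets $D$ squares of the integer grid. Their algorithm tries all swaps of $\Theta(1/\eps^2)$ pieces, so the exponent is $\Theta(1/\eps^2)$.

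We ask how far this exponent can be lowered. The answer depends on the number $s$ of lines that support edges of $P$ and are not axis-parallel. Our results are as follows.

\begin{itemize}
\item A $(1+\eps)$-approximate cover can be computed in time $(nD)^{O(1/\eps)}(s+1)^{O(1/\eps^2)}$ (\Cref{thm:main}). If squares of side $1+\delta$ may be used, time $(nD/\delta)^{O(1/\eps)}$ suffices for every polygon (\Cref{cor:aug}).
\item Discrete set cover with non-piercing regions has a $(1+\eps)$-approximation in time $M^{O(1/\eps)}$, where $M$ is the input size (\Cref{thm:discrete}). To our knowledge, the previous bound was $M^{O(1/\eps^2)}$~\cite{BGRR}.
\item Under a weakening of the Exponential Time Hypothesis, the exponent must be $(1/\eps)^{1-o(1)}$ for orthogonal polygons and $(1/\eps)^{2-o(1)}$ for general ones. An efficient PTAS would imply $\mathrm{FPT}=\mathrm{W}[1]$ (\Cref{thm:hard}).
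\end{itemize}

Our scheme therefore improves the exponent of~\cite{Aam} whenever $s=n^{o(1)}$, and the lower bound shows that no polynomial improvement holds for all polygons. The lower bounds leave a factor $(1/\eps)^{o(1)}$ in the exponent. They also use holes, and we leave the best exponent for simple polygons open.

The algorithm is again a local search with swaps of $k=\Theta(1/\eps^2)$ pieces, but it does not enumerate them. We show that the area affected by a good swap is described by a Boolean formula with only $O(\sqrt k)$ terms. Moreover, the new pieces can be inserted in an order that keeps the covered area equally simple throughout. Finding them becomes a shortest path problem on $(nD)^{O(\sqrt k)}$ states.

The quadratic lower bound may be unexpected, as planar problems typically have exponent $1/\eps$. It arises because slanted edges let a chain of $k$ squares add up $k$ numbers, each chosen from a list of size $n$. The position of one square then carries about $k\log n$ bits, rather than $\log n$.

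\subsection{Related Work}
Constant-factor approximations for other notions of smallness are given in~\cite{AR,BK}. The continuous local search of~\cite{Aam} was recently applied to covering orthogonal polygons by squares of arbitrary size, again with exponent $O(1/\eps^2)$~\cite{Sq}.

The analysis of geometric local search by planar separators is due to Mustafa and Ray~\cite{MR} and Chan and Har-Peled~\cite{CH}. Basu Roy, Govindarajan, Raman, and Ray~\cite{BGRR} extended it to set cover with non-piercing regions; see~\cite{RR,BRR} for generalizations. Swaps of size $\Omega(1/\eps^2)$ are necessary in general~\cite{JM}. We use the cell bypassing technique of Raman and Ray~\cite{RR}. Guessing separating curves of low complexity is an idea from~\cite{AW,MRR} and from Marx and Pilipczuk~\cite{MP}, who obtained $n^{O(\sqrt k)}$ time for covering points by $k$ disks. Cohen-Addad~\cite{CA} used dynamic programming to find swaps for $k$-means.

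Marx~\cite{Marx} introduced tiling problems on a $k\times k$ array to prove lower bounds of the form $n^{(1/\eps)^{1-o(1)}}$ in the plane; see~\cite{CKO} for higher dimensions. We combine his framework with the encoding of satisfiability by sums used by P\u{a}tra\c{s}cu and Williams~\cite{PW}. Recent preprints claim to refute the Exponential Time Hypothesis (ETH); see~\cite{SH,Bart} for discussions. Like those two papers, we work with a weaker assumption, stated in \Cref{sec:hard}.

\subsection{Problem Formulation}
The input $P$ is a connected compact region bounded by disjoint simple closed polygonal curves. It is \emph{orthogonal} if $s=0$, and \emph{octilinear} if all edges are axis-parallel or have slope $\pm1$. A \emph{small piece} is a subpolygon of $P$ with connected interior that lies in an axis-aligned unit square. \SmallCover\ asks for the minimum number $\OPT$ of small pieces with union $P$. In \SmallPartition\ they must also be interior-disjoint. The two optima coincide~\cite[Theorem~10]{Aam}, so our estimates and lower bounds apply to both problems.

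For an axis-aligned rectangle $R$, a \emph{piece of $R$} is the closure of a component of $P^\circ\cap R^\circ$. There are at most $n$ of them. Pieces of unit squares are called \emph{complete}. Every small piece lies in a complete one, so $D/9\le\OPT\le nD$.

We assume $0<\eps\le1$. The algorithms run on the real RAM, and on rational inputs they use only numbers with polynomially many bits. The lower bounds refer to the length $|P|$ of the binary encoding of $P$.

\section{A Faster PTAS for \SmallCover}
\Cref{sec:fund} treats finite families of non-piercing regions. \Cref{sec:small} deals with the infinitely many positions of a square and proves the main theorem, and \Cref{sec:large} removes the dependence on $D$.

\subsection{Fundamentals for Local Search}\label{sec:fund}
A \emph{non-piercing instance} $(X,\cF)$ consists of a finite point set $X$ and a finite family $\cF$ of simple polygons, called \emph{regions}, such that $A\setminus B$ is connected or empty for all $A,B\in\cF$. We assume general position: two boundaries meet only in finitely many crossings, no three share a point, and none meets $X$. The size $M$ is $|X|$ plus the total number of vertices. Curved regions given by their arrangement can be redrawn as polygons in polynomial time~\cite{FPP}.

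The \emph{shadow} of a polygonal path is the set of points of $X$ whose upward ray, shifted infinitesimally to the right, crosses the path an odd number of times. The following subsets of $X$ are \emph{basic}:
\begin{itemize}
\item the intersection of $X$ with a half-plane or with a region;
\item the shadow of a path along the boundary of a region between two of its vertices.
\end{itemize}
A subset of $X$ is \emph{$t$-simple} if it is given by a formula with at most $t$ occurrences of basic sets, using union, intersection, and symmetric difference. There are $\poly(M)$ basic sets, so the $t$-simple sets can be listed in time $M^{O(t)}$. The shadow of any segment is $3$-simple.

An \emph{antichain cover} is a subfamily of $\cF$ that covers $X$ and in which no region contains another. The next lemma is a geometric form of the planar support theorem of Raman and Ray~\cite{RR}. We need more than the abstract graph, so we include their argument in \Cref{app:cores}.

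\begin{lemma}\label{lem:cores}
Let $\cA$ be an antichain cover. There are pairwise disjoint simple polygons $A^-\subseteq A$ for $A\in\cA$, called \emph{cores}, whose interiors cover $X$. There are also pairwise disjoint segments, called \emph{bridges}, each joining two cores and otherwise avoiding all cores, such that for every $p\in X$ the regions of $\cA$ containing $p$ induce a connected subgraph of the graph formed by the bridges.
\end{lemma}

We next extend this graph to a triangulation. For a set $F$ of its faces, let $\partial F$ be the set of edges with exactly one side in $F$. Let $\cA(F)$ be the set of regions incident to a face of $F$, and let $Z(F)$ be the set of regions incident to an edge of $\partial F$. Put $W(F)=X\cap\bigcup\cA(F)$.

\begin{lemma}\label{lem:key}
For every antichain cover $\cA$ there is a connected plane multigraph $G$, whose vertices are $\cA$ and three dummy vertices and whose faces all have length $3$, such that the following hold for every set $F$ of faces.
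\begin{enumerate}
\item If $p\in W(F)$ lies in no region of $Z(F)$, then every region of $\cA$ containing $p$ belongs to $\cA(F)\setminus Z(F)$.
\item $W(F)$ is $O(|\partial F|+1)$-simple.
\end{enumerate}
\end{lemma}

\begin{proof}
Enclose the cores in a large triangle, whose corners are the dummy vertices. Triangulate the part outside the cores with straight segments, using all bridges, and contract each core to a point. The segments not on the boundary of a core become the edges of a connected plane multigraph with faces of length at most $3$. While some face has length $1$ or $2$, delete one of its edges. This removes a loop or one of two parallel edges, and it does not lengthen the neighboring face. In the resulting graph $G$, all faces have length $3$ and bridged regions are still adjacent.

A vertex not incident to $\partial F$ has either all or none of its faces in $F$. Call it \emph{inner} or \emph{outer} accordingly. No inner vertex is adjacent to an outer one. Suppose that $p\in X$ lies in no region of $Z(F)$. The regions containing $p$ induce a connected subgraph, so they are all inner or all outer. This proves the first claim. It also shows that $p\in W(F)$ if and only if the core containing $p$ is inner.

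Now undo the contraction. An even number of ends of segments in $\partial F$ meet each core. Join them in pairs by paths inside the core. This gives a union $\gamma$ of closed curves, made of $|\partial F|$ segments and at most $|\partial F|$ paths, each path lying in a region of $Z(F)$.

The complement of the cores is connected. Within it, both the crossing parity of the upward ray with $\gamma$ and membership in $F$ change exactly across the segments of $\partial F$. Hence they agree everywhere or disagree everywhere. Inner and outer cores are disjoint from $\gamma$, so they have the parity of the surrounding faces. Thus, outside $\bigcup Z(F)$, the set $W(F)$ is the shadow of $\gamma$ or the complement of this shadow.

Finally, replace each path of $\gamma$ in a region $A$ by another path in $A$ with the same ends: a segment to a vertex of $A$, a boundary path, and another segment. The two paths form a closed curve in $A$, which has even parity at every point outside $A$. The shadow therefore changes only inside $\bigcup Z(F)$. The new shadow is a symmetric difference of $O(|\partial F|)$ sets that are $3$-simple. Complementing it if necessary and adding the regions of $Z(F)$ gives $W(F)$.
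\end{proof}

By Euler's formula, the dual graph $G^*$ has $2|\cA|+2$ vertices. Its degrees are at most $3$, and $\partial F$ is the set of its edges leaving $F$. Applying planar separators to $G^*$ gives the next two lemmas.

\begin{lemma}\label{lem:exact}
Given a non-piercing instance and $k\ge1$, we can in time $M^{O(\sqrt k)}$ find a minimum cover of $X$ or report that more than $k$ regions are needed.
\end{lemma}

\begin{proof}
Let $\cA$ be a minimum cover, and suppose $|\cA|\le k$. It is an antichain cover. By the Lipton--Tarjan theorem~\cite{LT}, removing $O(\sqrt k)$ vertices splits $G^*$ into two non-adjacent parts, each with at most two thirds of the vertices. Order the faces of $G$ by listing the two parts, each ordered recursively, followed by the separator. Every edge leaving a prefix $F$ is incident to a separator on one fixed root-to-leaf path of the recursion. Hence $|\partial F|=O(\sum_i\sqrt{(2/3)^ik})=O(\sqrt k)$.

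List the regions of $\cA$ in the order in which they first appear on a face. Every prefix of this list consists of some $\cA(F)$ as above and at most two more regions. By \Cref{lem:key}, the subset of $X$ that it covers is $t$-simple for some $t=O(\sqrt k)$.

Form the digraph on the $t$-simple sets with an arc from $W$ to $W\cup(A\cap X)$ whenever $A\in\cF$ and both sets are $t$-simple. Each path from $\emptyset$ to $X$ yields a cover of at most its length, and $\cA$ yields a path of length $|\cA|$. Breadth-first search therefore finds a minimum cover.
\end{proof}

\begin{lemma}\label{lem:division}
Let $\cL$ and $\cO$ be lists of regions, possibly with repetitions, each covering $X$, and let $r\ge1$. There are $O(\sqrt r)$-simple sets $W_1,\dots,W_h$, families $Z_i\subseteq\cF$, and disjoint sublists $\cO_i$ of $\cO$ such that
\begin{enumerate}
\item for each $L\in\cL$, the set $L\cap X$ is contained in some $W_i$;
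\item each $W_i$ is covered by $O(r)$ regions;
\item each member of $\cO$ containing a point of $W_i\setminus\bigcup Z_i$ belongs to $\cO_i$;
\item $\sum_i|Z_i|=O((|\cL|+|\cO|)/\sqrt r)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $\cA$ consist of the inclusion-maximal regions occurring in $\cL$ or $\cO$. For each $Q$ in either list, choose $\pi(Q)\in\cA$ containing $Q$.

Frederickson~\cite{Fre} showed that the edges of a planar graph with $m\ge r$ vertices can be divided into $O(m/r)$ parts, each having $O(r)$ vertices, of which $O(\sqrt r)$ are shared with other parts. Apply this to $G^*$, using a single part if it has fewer than $r$ vertices, and assign every vertex to one part containing it. As the degrees are bounded, this partitions the faces of $G$ into sets $F_i$ with
\[
|F_i|=O(r),\qquad |\partial F_i|=O(\sqrt r),\qquad \sum_i|\partial F_i|=O(|\cA|/\sqrt r).
\]
Put $W_i=W(F_i)$ and $Z_i=Z(F_i)$, and let $\cO_i$ consist of all $Q\in\cO$ with $\pi(Q)\in\cA(F_i)\setminus Z_i$. The families $\cA(F_i)$ have size $O(r)$ and union $\cA$, and the families $\cA(F_i)\setminus Z_i$ are disjoint. All claims now follow from \Cref{lem:key}.
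\end{proof}

\begin{theorem}\label{thm:discrete}
Set cover on non-piercing instances has a $(1+\eps)$-approximation algorithm with running time $M^{O(1/\eps)}$.
\end{theorem}

\begin{proof}
Let $r=c/\eps^2$ for a large constant $c$. Let $t=O(\sqrt r)$ and $k=O(r)$ be the bounds on simplicity and cover size in \Cref{lem:division}. Write $\kappa(W)$ for the minimum number of regions covering $W$. For every $t$-simple set $W$, run \Cref{lem:exact} on $(W,\cF)$ to find a minimum cover if $\kappa(W)\le k$.

Start with any cover $\cL$. As long as some such $W$ contains $L\cap X$ for more than $\kappa(W)$ members $L$ of $\cL$, replace these members by the stored cover of $W$. Each step leaves a smaller cover, so the total time is $M^{O(1/\eps)}$.

Apply \Cref{lem:division} to the final cover $\cL$ and a minimum cover $\cO$. No step applies to any $W_i$, so for large $c$,
\begin{equation}\label{eq:count}
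|\cL|\le\sum_i\kappa(W_i)\le\sum_i\bigl(|\cO_i|+|Z_i|\bigr)\le|\cO|+\frac\eps3\bigl(|\cL|+|\cO|\bigr).
\end{equation}
This implies $|\cL|\le(1+\eps)|\cO|$.
\end{proof}

\subsection{Polygons with Small Diameter}\label{sec:small}
Aamand et al.~\cite[Lemma~3]{Aam}, building on~\cite{BKMT}, showed that complete pieces can be modified to be non-piercing. We need an algorithmic version for rectangles, which is proved in \Cref{app:regions}.

\begin{lemma}\label{lem:regions}
Consider finitely many pieces of axis-aligned rectangles. Suppose that on each axis, no projection of a rectangle lies in the interior of another. Let $X\subset P^\circ$ be a finite set avoiding the boundaries of the rectangles. In polynomial time we can construct a non-piercing instance with the same incidences as those between $X$ and the pieces.
\end{lemma}

Translate $P$ by an integer vector so that $P\subseteq[0,D]^2$. Call a number \emph{critical} if it is congruent modulo $1$ to zero or to a coordinate of a vertex of $P$. Let $\eta>0$ be tiny. A \emph{slot} is either a single critical number or an interval $[c+\eta,c'-\eta]$, where $c<c'$ are consecutive critical numbers. Only the $O(nD)$ slots in $[-1,D]$ matter.

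A unit square, and each of its pieces, is \emph{regular} if both coordinates of its lower left corner lie in slots. For slots $I,J$, the rectangle $(I+[0,1])\times(J+[0,1])$ is a \emph{box}, and its pieces are \emph{coarse pieces}. Every regular piece $Q$ lies in a coarse piece $Q^+$. Since slots are disjoint, \Cref{lem:regions} applies to the coarse pieces.

We treat $\eta$ as a positive infinitesimal. The slopes of our lines do not depend on $\eta$, so all coordinates are affine in $\eta$, and the algorithm behaves identically for all sufficiently small values. We may thus assume in the analysis that a fixed optimal cover is regular. For the output, we substitute any value of $\eta$ consistent with the comparisons made.

\begin{lemma}\label{lem:round}
Let $Q$ be a piece of a box $R$, and let $S\subseteq R$ be a unit square. Then $Q^\circ\cap S^\circ$ is empty or its closure is a single piece of $S$. In particular, $Q$ is a union of at most four regular pieces.
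\end{lemma}

\begin{proof}
We obtain $S$ from $R$ by cutting off at most four strips, one at a time. The short side of each strip projects into a non-degenerate slot, so the closed strip contains no vertex of $P$. The edges of $P$ therefore divide the strip into convex parts. If a path in $Q^\circ$ enters the strip and returns, we can shortcut the excursion along the cutting line and push it slightly off the strip. So each cut preserves connectivity. For the last claim, use the four unit squares in the corners of $R$, which are regular and cover $R$.
\end{proof}

Let $\Lambda$ be the arrangement of the lines through the edges of $P$ and the sides of the boxes. Let $X$ contain one point from each face of $\Lambda$ in $P$. For $W\subseteq X$, let $\overline W$ be the union of the corresponding closed faces. Every coarse piece has this form. From now on, $\kappa(W)$ denotes the minimum number of \emph{regular} pieces covering $\overline W$.

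The next lemma combines the linear description of covers from~\cite[Lemma~5]{Aam} with \Cref{lem:exact}. Chains of tight constraints are also used in~\cite{Sq}. The point here is to guess the slanted lines along the chains, but not where the chains start.

\begin{lemma}\label{lem:words}
Given $W\subseteq X$ and $k\ge1$, we can in time $(nDk)^{O(\sqrt k)}(s+1)^{O(k)}$ find $\kappa(W)$ regular pieces covering $\overline W$ or report that $\kappa(W)>k$.
\end{lemma}

\begin{proof}
Suppose $\kappa(W)\le k$. Take an optimal regular cover, with coarse pieces $Q_i$ and squares $S_i$, and let $(x_i,y_i)$ be the lower left corner of $S_i$. Keep the $Q_i$ fixed and move the squares within their boxes. By \Cref{lem:round}, we have a regular cover of no larger size as long as
\begin{equation}\label{eq:cover}
\overline W\subseteq\bigcup_i(Q_i\cap S_i).
\end{equation}

Call a number an \emph{anchor} if it is a coordinate of a vertex of $\Lambda$, or such a coordinate minus $1$. There are $\poly(nD)$ anchors. Condition~\eqref{eq:cover} depends only on the combinatorial type of the arrangement obtained by adding to $\Lambda$ the lines through the sides of the $S_i$. This type is determined by the outcomes of the following comparisons:
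\begin{itemize}
\item a variable against an anchor;
\item $x_i$ against $x_j+a$, and $y_i$ against $y_j+a$, for $a\in\{-1,0,1\}$;
\item $y_j+b$ against $\ell(x_i+a)$, for $a,b\in\{0,1\}$ and a slanted line $y=\ell(x)$ of $\Lambda$.
\end{itemize}
The positions with the same outcomes as the given cover form a relatively open polytope, in which each variable stays in its slot. Slots are closed, and \eqref{eq:cover} is preserved under limits. We may therefore move to a vertex of the closure of this polytope.

At that vertex, the variables are determined by equally many linearly independent equations of the three kinds above. Define a multigraph on the variables with an edge for each equation in two variables. By independence, each component has as many equations as variables. It thus consists of a spanning tree together with either one anchored variable or one extra edge. In the latter case, going around the cycle gives an affine map with a unique fixed point, which is the value of the starting variable.

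If $s=0$, no cycle has a unique fixed point. Every variable is then an anchor plus an integer, and so it is an endpoint of a slot. We let $V$ be the set of these endpoints.

If $s\ge1$, consider the alphabet of the $2s+2$ maps $x\mapsto x\pm1$, $\ell$, and $\ell^{-1}$. Traversing an edge applies at most three letters. In each component, start at the anchored variable or go once around the cycle, and then walk around the spanning tree. Concatenating these walks gives a word $w$ of length $O(k)$. Let $V(w)$ consist of all values $g(c)$, where $g$ is the composition of a contiguous, possibly empty, subword of $w$, and $c$ is an anchor or the unique fixed point of a contiguous subword. Then $V(w)$ has size $\poly(nDk)$ and contains the values of all variables. There are $(s+1)^{O(k)}$ words to try.

For each of these sets $V$ or $V(w)$, list the regular pieces whose squares have both coordinates in the set. Refine $\Lambda$ by the sides of these squares, pick a point in each face in $\overline W$, and apply \Cref{lem:regions,lem:exact}. Return the smallest cover found.
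\end{proof}

\begin{theorem}\label{thm:main}
Given a polygon $P$, possibly with holes, we can compute a small cover with at most $(1+\eps)\OPT$ pieces in time
\[
(nD)^{O(1/\eps)}\,(s+1)^{O(1/\eps^2)}.
\]
An optimal cover can be computed in time $(n+\OPT)^{O(\sqrt{\OPT})}(s+1)^{O(\OPT)}$.
\end{theorem}

\begin{proof}
For the second claim, apply \Cref{lem:words} to $W=X$ for $k=1,2,\dots$.

For the first, we may assume $\eps\ge1/(2nD)$, since that accuracy already forces optimality. Let $(X,\cF)$ be the non-piercing instance for the coarse pieces. Let $r=c/\eps^2$, let $t=O(\sqrt r)$ be the simplicity bound in \Cref{lem:division}, and let $k=O(r)$ be four times its bound on the cover size. Apply \Cref{lem:words} to every $t$-simple set $W\subseteq X$.

Start with the cover $\cL$ by the pieces of the integer grid squares, which has at most $nD$ members. As long as some $t$-simple $W$ with $\kappa(W)\le k$ is such that $\overline W$ contains more than $\kappa(W)$ members of $\cL$, replace them by the stored cover of $\overline W$. The cover stays regular and shrinks in each step, which gives the stated running time. All pieces are precomputed, so coordinates do not grow during the search.

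Let $\cL$ be the final cover and $\cO$ an optimal regular cover. Apply \Cref{lem:division} to the lists of coarse pieces $Q^+$ for $Q\in\cL$ and for $Q\in\cO$. Each member of $\cL$ lies in some $\overline{W_i}$, and $\kappa(W_i)\le k$ by \Cref{lem:round}.

Consider a face in $\overline{W_i}$ that lies in no coarse piece of $Z_i$. If $Q\in\cO$ meets this open face, then $Q^+$ contains it, so $Q^+$ is in $\cO_i$. Hence $\overline{W_i}$ is covered by the pieces of $\cO$ corresponding to $\cO_i$ and four regular pieces for each member of $Z_i$. That is, $\kappa(W_i)\le|\cO_i|+4|Z_i|$. For large $c$, the computation in \eqref{eq:count} gives $|\cL|\le(1+\eps)\OPT$.
\end{proof}

The dependence on $s$ disappears if the size constraint has any slack.

\begin{corollary}\label{cor:aug}
For every polygon $P$ and $0<\delta\le1$, we can in time $(nD/\delta)^{O(1/\eps)}$ cover $P$ by at most $(1+\eps)\OPT$ connected subpolygons, each in an axis-aligned square of side $1+\delta$.
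\end{corollary}

\begin{proof}
Every unit square lies in a square of side $1+\delta$ with lower left corner in $\delta\mathbb Z^2$. Take the pieces of all such squares and one point in each face of their overlay in $P$, and apply \Cref{lem:regions} and \Cref{thm:discrete}.
\end{proof}

\subsection{Polygons with Large Diameter}\label{sec:large}
Suppose an algorithm finds $(1+\eps)$-approximate covers of polygons of diameter $O(n/\eps)$ in time $f(n,\eps)$. By~\cite[Theorem~8]{Aam}, one can then compute for any polygon a $(1+O(\eps))$-approximation of $\OPT$, and an implicit description of such a cover, in time $f(O(n),\eps)\,\poly(n/\eps)$. Their reduction~\cite[Appendix~B]{Aam} calls the given algorithm only on polygons cut out of $P$ by axis-parallel segments, possibly rotated by $90^\circ$. It therefore does not increase $s$, and \Cref{thm:main} with $D=O((n/\eps)^2)$ gives the following.

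\begin{corollary}
For any polygon, a number between $\OPT$ and $(1+\eps)\OPT$ and an implicit description of a corresponding cover can be computed in time $(n/\eps)^{O(1/\eps)}(s+1)^{O(1/\eps^2)}$.
\end{corollary}

\section{Hardness for \SmallCover}\label{sec:hard}
We use the following assumption, which is weaker than ETH.

\medskip\noindent\textbf{Hypothesis H.} \emph{For no $\delta>0$ can satisfiability of 3-CNF formulas with $N$ clauses be decided in time $2^{O(N^{1-\delta})}$.}

\begin{theorem}\label{thm:hard}
Consider algorithms that approximate $\OPT$ within a factor $1+\eps$ for polygons with holes. Let $\delta>0$ be any constant.
\begin{enumerate}
\item Under Hypothesis H, none runs in time $2^{\poly(1/\eps)}|P|^{(1/\eps)^{2-\delta}}$ on octilinear polygons.
\item Under Hypothesis H, none runs in time $2^{\poly(1/\eps)}|P|^{(1/\eps)^{1-\delta}}$ on orthogonal polygons.
\item Unless $\mathrm{FPT}=\mathrm{W}[1]$, none runs in time $f(\eps)\,\poly(|P|)$ on orthogonal polygons, for any computable $f$.
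\end{enumerate}
\end{theorem}

\subsection{Tiling with Sums}
An instance of \SumTiling\ is a $k\times k$ array of \emph{tiles}. Each tile is a non-empty set of at most $m$ pairs of integers of absolute value at most $H$, where $H\ge1$. A \emph{selection} picks a pair $(a_{ij},b_{ij})$ from each tile. It \emph{balances} row $i$ if $\sum_ja_{ij}=0$, and column $j$ if $\sum_ib_{ij}=0$.

\begin{lemma}\label{lem:reduction}
From an instance of \SumTiling\ we can construct a polygon $P$ and an integer $K=O(k^2)$ such that the following hold.
\begin{enumerate}
\item If some selection balances all rows and columns, then $\OPT\le K$.
\item $\OPT=K+e$ for some $e\ge0$, and some selection balances all but $O(e)$ rows and columns.
\end{enumerate}
An octilinear such polygon can be constructed in time $\poly(k,m,\log H)$, and an orthogonal one in time $\poly(k,m,H)$.
\end{lemma}

The difference between $\log H$ and $H$ is what separates the two exponents. We first deduce the theorem.

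\begin{proof}[Proof of \Cref{thm:hard}]
We may assume $\delta<1$. Dinur's PCP theorem~\cite{Din}, with the degree reduction of~\cite{PY}, transforms a 3-CNF formula with $N_0$ clauses in polynomial time into one with $N=N_0^{1+o(1)}$ clauses, in which each variable occurs $O(1)$ times. If the original formula is satisfiable, so is the new one. Otherwise every assignment violates $\Omega(N)$ clauses.

Let $k\le N^{1/5}$. Split the variables evenly into $k$ groups, one for each row. The \emph{type} of a clause is the list of groups of its variables, so there are $O(k^3)$ types. Distribute the clauses of each type evenly among the $k$ columns. An occurrence of a variable of row $i$ in a clause of column $j$ belongs to tile $(i,j)$. Each tile gets $O(N/k^2+k^3)=O(N/k^2)$ occurrences.

A \emph{state} of a tile gives each of its occurrences a value in $\{0,1\}$, and marks some of the occurrences whose value makes the literal true. A tile has $m=2^{O(N/k^2)}$ states. For each row, write equations saying that consecutive occurrences of each variable have equal values. For each column, write equations saying that each clause has exactly one mark.

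A row or column has $O(N/k)$ equations $E_h=0$, where $E_h$ takes integer values in $[-2,2]$. They all hold if and only if $\sum_h3^hE_h=0$. This expression is a sum of contributions of the individual tiles, with the constant term assigned to the first tile. Represent each state by its pair of contributions to its row and its column. We obtain an instance of \SumTiling\ with $H=2^{O(N/k)}$.

A satisfying assignment gives a selection that balances everything. Conversely, the variables of a balanced row receive consistent values, and these satisfy every clause whose column and whose variables' rows are all balanced. If only $O(e)$ rows and columns are unbalanced, only $O(eN/k)$ clauses are violated. By \Cref{lem:reduction}, $\OPT=K$ in the satisfiable case and $\OPT=K+\Omega(k)$ otherwise. As $K=O(k^2)$, some $\eps=\Theta(1/k)$ distinguishes the cases.

The size and construction time of $P$ are $2^{O(N/k^2)}$ in the octilinear case and $2^{O(N/k)}$ in the orthogonal case. An algorithm as in item 1 or 2 thus decides satisfiability in time $2^{\poly(k)+O(N/k^\delta)}$. Taking $k=\lfloor N^\alpha\rfloor$ for a small constant $\alpha>0$ contradicts Hypothesis H.

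For item 3, we reduce from $k$-\textsc{Clique} on a graph with vertices $1,\dots,N$ and at least one edge, using a standard convexity trick (compare~\cite{ALW}). Let $\phi(u)=u+kNu^2$, $c_1=1-k$, and $c_j=1$ for $j>1$. Tile $(i,j)$ contains $(c_j\phi(u),c_i\phi(v))$ for all $u=v$ if $i=j$, and for all adjacent $u,v$ if $i\ne j$.

Suppose a row selects $u_1,\dots,u_k$. Since $|\sum_jc_ju_j|<kN$, the row is balanced exactly when $\sum_jc_ju_j=\sum_jc_ju_j^2=0$. These equations give $\sum_j(u_j-u_1)^2=0$, so they hold exactly when all $u_j$ are equal. The same is true for columns. Everything can thus be balanced if and only if there is a $k$-clique. Here $m$ and $H$ are polynomial in $N$ and $k$, and accuracy $\eps=1/(2K)$ decides whether $\OPT=K$.
\end{proof}

\subsection{Constructing the Polygon}
It remains to prove \Cref{lem:reduction}. We first express \SumTiling\ by constraints on pairs of real variables.

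\subparagraph{Constraints.}
Let $g=kH$. The variables $r_{i0},\dots,r_{ik}$ are meant to hold the partial sums of row $i$, and $q_{0j},\dots,q_{kj}$ those of column $j$. Tile $(i,j)$ has two more variables $w,w'$. Number its pairs as $(a^z,b^z)$ for $z=1,2,\dots$, and let $J_z=[3gz-g,3gz+g]$. The constraints of the tile are
\begin{align*}
(w,w')&\in\textstyle\bigcup_z J_z\times J_z,\\
(w,r_{i,j-1})&\in\textstyle\bigcup_z\{(3gz+t,\,t):|t|\le g\},\\
(w,r_{ij})&\in\textstyle\bigcup_z\{(3gz+t,\,t+a^z):|t|\le g\},
\end{align*}
and the analogues of the last two for $w'$, $q_{i-1,j}$, $q_{ij}$, and $b^z$. For each $v\in\{r_{i0},r_{ik},q_{0j},q_{kj}\}$, the tile using $v$ also has the constraint $(v,v)\in\{(0,0)\}$. In the orthogonal version, we restrict $t$ to integers.

Each allowed set is a union of squares, points, or segments of slope $1$, at mutual $L_\infty$-distance at least $1$. All coordinates have absolute value at most $4gm$. A selection that balances everything gives an integer solution.

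Conversely, call a tile \emph{satisfied} by a real assignment if each of its constraints holds up to $L_\infty$-distance $1/(10k)$. A satisfied tile determines a unique $z$, with $w$ and $w'$ near $J_z$, and then $|r_{ij}-r_{i,j-1}-a^z|\le4/(10k)$. If all tiles of a row are satisfied, the selected integers have a sum of absolute value at most $(4k+2)/(10k)<1$, so the row is balanced. The same holds for columns.

Let $\sigma=1/100$. We scale all variables and allowed sets by $\lambda=\sigma/(16gm)$, so that coordinates lie in $[-\sigma/4,\sigma/4]$. The tolerance becomes $\mu=\lambda/(10k)$.

\subparagraph{Layout.}
Call the squares of the integer grid \emph{cells}. A \emph{wire} is a directed path of adjacent cells. After entering a cell, a wire may continue straight, turn, or branch by doing both.

Each variable has a \emph{root} cell, from which two trees of wires start: the \emph{positive} tree eastwards and the \emph{negative} tree westwards. Each tree makes a first turn, without branching, before anything else. Each constraint on $(u,v)$ has a $2\times2$ block of cells, in which four branches end:
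\begin{center}
\begin{tabular}{lll}
cell of the block & tree & direction of arrival\\\hline
northwest & positive tree of $u$ & eastwards\\
southeast & negative tree of $u$ & westwards\\
southwest & positive tree of $v$ & northwards\\
northeast & negative tree of $v$ & southwards
\end{tabular}
\end{center}
Every tree has one more branch, whose last cell is its \emph{stop}. Two wires may cross by passing straight through a common cell. We keep roots, turns, crossings, stops, and blocks at least five cells apart, and wires do not touch elsewhere.

A tile has $O(1)$ variables and constraints, and it shares variables only with neighboring tiles. Since crossings are allowed, there is such a layout in which every tree has constant size. Let $K=O(k^2)$ be the number of cells used. Let $B=O(1)$ bound the number of turns in a tree, and put $\nu=\mu/(2B)$.

\subparagraph{Bodies.}
The polygon $P$ is the union of one \emph{body} per used cell and the gadgets below. In coordinates centered at its cell, a body consists of the ring $[-\frac12+\sigma,\frac12-\sigma]^2\setminus(-0.3,0.3)^2$ and the \emph{hook}
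\[
\bigl([-0.3,0.2]\times[-0.2,-0.15]\bigr)\cup\bigl([0.15,0.2]\times[-0.2,0.2]\bigr).
\]
The point $(0.2,0.2)$ is the \emph{tip} of the hook.

\subparagraph{Gadgets.}
We describe the first three gadgets for a wire that runs eastwards and, if it turns, turns north. The other cases are rotations and reflections. Let $c$ be a cell of the wire and $c'$ the next one.
\begin{itemize}
\item \emph{Straight link.} If the wire does not turn in $c'$, add $[-2\sigma,2\sigma]\times[-\sigma,\sigma]$, with the origin at the midpoint of the common side of $c$ and $c'$.
\item \emph{Turn link.} If the wire turns or branches in $c'$, put the origin at the lower end of the common side and add
\[
T=\bigcup_t\,[-2\sigma,t]\times[t-\theta,2\sigma].
\]
Here $\theta=\mu$ for the first turn of a tree and $\theta=0$ otherwise. The parameter $t$ ranges over $[\theta-\sigma,3\sigma/2]$ in the octilinear version, and over the multiples of $\nu$ in this interval in the orthogonal version. The two cells below the origin are unused.
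\item \emph{Stub.} If $c$ is a stop, add $[-2\sigma,-\sigma/2]\times[-\sigma,\sigma]$, with the origin at the midpoint of its east side. The cell to the east is unused.
\item \emph{Table.} For a constraint with allowed set $\Sigma$, put the origin at the center of its block and add $[-2\sigma,2\sigma]^2\setminus(\Sigma+(-\mu,\mu)^2)$. The holes are convex, have disjoint closures, and lie in $[-\sigma/2,\sigma/2]^2$.
\end{itemize}
Each gadget overlaps the bodies of the used cells that contain its origin, and no other bodies. Hence $P$ is a connected polygon. The octilinear version has $O(k^2m)$ vertices, with coordinates of $O(\log(kmH))$ bits. The orthogonal version has $\poly(k,m,H)$ vertices.

\subsection{Correctness}
We associate a unit square $S_c$ with each used cell $c$. The \emph{reach} of $c$ in an axis direction is the signed displacement of $S_c$ from $c$ in that direction. Opposite directions have opposite reaches.

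\begin{proof}[Proof of \Cref{lem:reduction}]
\emph{From a selection to a cover.} Take a solution of the constraints, obtained from a selection that balances everything. The two trees of a variable $v$ carry the signals $v$ and $-v$ up to their first turns, and $v-\mu$ and $-v-\mu$ afterwards. Give every cell a reach equal to the signal, in each direction in which a wire enters or leaves it. Displace the cell before each turn sideways by $\sigma$, towards the origin of the turn link. In each block, displace the northwest, southwest, southeast, and northeast squares by $\sigma$ to the south, east, north, and west, respectively. Set all other displacements to zero. The spacing ensures that these rules do not conflict. No reach exceeds $\sigma$, so every square contains its body.

At a link with incoming signal $t$, the square $S_c$ covers the part with $x\le t$, and $S_{c'}$ covers the part with $x\ge t$. For a turn link, this uses that $y\ge-\sigma$ and $y\ge x-\theta$ on $T$. Each part has connected interior and overlaps the corresponding body. Stubs are covered because all signals are at least $-\sigma/2$.

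In the table of a constraint on $(u,v)$, the four squares cover the sets
\begin{gather*}
\{x\le u-\mu,\ y\ge-\sigma\},\qquad\{y\le v-\mu,\ x\le\sigma\},\\
\{x\ge u+\mu,\ y\le\sigma\},\qquad\{y\ge v+\mu,\ x\ge-\sigma\}.
\end{gather*}
Only $(u,v)+(-\mu,\mu)^2$ remains, and it lies in a hole. Each square meets the table in a rectangle minus disjoint convex holes, and these holes touch only one side of the rectangle. This intersection therefore has connected interior, and it overlaps the body. So the $K$ complete pieces containing the bodies cover $P$.

\emph{From a cover to a selection.} Take any small cover. For each used cell $c$, choose a piece containing the tip of its hook. If this piece lies within the hook, put $S_c=c$. Otherwise let $S_c$ be a unit square containing the piece. Being connected, the piece then contains a point at the base of the hook as well as the tip. In both cases, in coordinates centered at $c$,
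\[
[-0.15,0.15]^2\subseteq S_c\subseteq[-0.85,0.85]^2.
\]
Hence different cells have different pieces, and $S_c$ meets only gadgets whose origin lies on the boundary of $c$. The cover thus has $K+e$ pieces with $e\ge0$. Call the $e$ pieces that were not chosen \emph{extra}.

Assign to each variable the eastward reach of its root. Call a tile \emph{clean} if no extra piece meets its tables or any link or stub in the trees of its variables. An extra piece meets $O(1)$ gadgets, so all but $O(e)$ tiles are clean. It suffices to show that every clean tile is satisfied.

Consider a link from $c$ to $c'$ that no extra piece meets. Suppose that $c$ has eastward reach at most $t$, where $|t|\le3\sigma/4$. The points on the top side of the link just to the right of $x=t$ are not in $S_c$, so they are in $S_{c'}$. Thus $c'$ has eastward reach at most $t$. A turn link also contains a point $(t',t'-\theta)$ with $t<t'\le t+\nu$. This point must be in $S_{c'}$ too, so $c'$ has northward reach at most $t+\nu-\theta$.

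Since $B\nu=\mu/2$, induction along a tree of a clean tile gives the following. If the root has reach at most $t$ in the direction of the tree, and $|t|\le\sigma/2$, then every leaf has reach at most $t-\mu/2$ in its direction of arrival.

If a variable of the tile had absolute value more than $\sigma/2$, this would apply to one of its trees with $t=-\sigma/2$, and the end of the stub would be uncovered. So all its variables lie in $[-\sigma/2,\sigma/2]$. For a constraint on $(u,v)$, we can now use $t=\pm u$ and $t=\pm v$. The four squares of the block lie in the half-planes $x<u$, $x>u$, $y<v$, and $y>v$, respectively. No piece covers the point $(u,v)$ of the table, so this point lies in a hole. It is therefore within distance $\mu$ of the allowed set, as required.
\end{proof}

\appendix

\section{Proof of \Cref{lem:cores}}\label{app:cores}
\begin{proof}
We shrink the regions step by step. Throughout, they remain simple polygons in general position that cover $X$, and all pairwise differences remain connected and non-empty. The \emph{type} of a face of their arrangement is the set of regions containing it, and its \emph{depth} is the size of this set.

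Let $\Delta$ be a face of maximum depth $d\ge2$. Crossing any edge of $\Delta$ means leaving a region that contains $\Delta$; label the edge with that region. Since regions are simply connected, the closure of $\Delta$ is a disk. It has at least two edges, because no region contains another. Consecutive edges have different labels.

The cyclic sequence of labels has no subsequence $A,B,A,B$. Otherwise, a path in $B\setminus A$ would join the outer sides of the two $A$-edges, and a path in $A\setminus B$ would join those of the two $B$-edges. These paths would be disjoint and avoid $\Delta$, contradicting the Jordan curve theorem. It follows that some label occurs exactly once: if a label repeats, take two equal labels at minimum cyclic distance, and then any label between them is unique. Let $A$ be a label that occurs once.

Let $U$ be a thin open polygonal neighborhood of the closure of $\Delta$. We choose it so that its closure avoids all regions not containing $\Delta$ and all points of $X$ outside $\Delta$. Replace $A$ by $A\setminus U$. As $\partial A$ meets $U$ in a single arc, this cuts a disk off $A$ along a single crosscut, and the result is a simple polygon. The points of $X$ stay covered since $d\ge2$.

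Let $B$ be another region. If $B$ does not contain $\Delta$, then $B\setminus A$ is unchanged, and paths in $A\setminus B$ can be rerouted along the crosscut. If $B$ contains $\Delta$, then $A\setminus B$ loses only thin strips along its boundary. The set $B\setminus A$ is united with the connected set $B\cap U$, which meets it just outside the $A$-edge of $\Delta$. So all differences stay connected and non-empty. The number of faces of depth $d$ decreases by one.

Suppose $d\ge3$, and let $\tau$ be the old type of $\Delta$. The types of all other old faces still occur. The types $\tau\setminus\{A\}$ and $\tau\setminus\{B\}$ also occur, where $B\ne A$ is another label. These two sets intersect and have union $\tau$. Hence any graph in which all new types induce connected subgraphs has the same property for all old types.

Repeat this until the depth is at most $2$. Each face of depth $2$ then has exactly two edges, labeled $A$ and $B$, say. Applying the same step opens a thin gap between $A$ and $B$, and we place a short bridge across it. Later steps use neighborhoods thin enough to avoid the bridge. In the end the regions are disjoint, and every type of size $2$ has received a bridge. By the previous paragraph, every original type induces a connected subgraph.
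\end{proof}

\section{Proof of \Cref{lem:regions}}\label{app:regions}
\begin{proof}
Give each piece its own copy of its rectangle, and move the sides inwards by generic infinitesimal amounts. Choose all amounts for the $i$-th piece smaller than all amounts for later pieces. A later rectangle then cannot contain an earlier one in either projection. So the boundaries of two rectangles cross in zero or two points.

The points of $X$ in a piece are joined by paths in its interior. They therefore lie in a single component $A$ of $P\cap R_A$, where $R_A$ is the shrunken rectangle, and $A$ lies within the original piece. We use $A$ in place of the piece; if the piece contains no point of $X$, we represent it by a small triangle away from everything else. If $A=P$, we represent it by a large triangle containing everything else. Assume from now on that neither case applies.

On the sphere, the closure of each component of the complement of $P$ is a disk. Identify this disk with the space of closed arcs of its boundary. An arc is specified by its midpoint, which serves as the angle, and its length, which determines the distance from the boundary. Arcs of length zero are the boundary points themselves, and the entire boundary is the center of the disk. For the unbounded component, we put the center at infinity.

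Let $A'$ consist of $A$ and all arcs contained in $A$. Every hole of $A$ is a hole of $P$, and $A'$ fills it. In addition, $A'$ has a triangular tent on each maximal proper arc of $\partial P$ in $A$. Thus $A'$ is a bounded closed disk with $A'\cap P=A$. The sides of a tent consist of the arcs with a given first endpoint or a given last endpoint. By genericity, the boundaries of the sets $A'$ are therefore in general position. Their arrangement can be computed in polynomial time from the cyclic orders of these endpoints, and then drawn with straight edges~\cite{FPP}.

It remains to show that $A'\setminus B'$ is connected. An arc contained in $A$ but not in $B$ can be shrunk continuously to a point of $A\setminus B$ while keeping this property. So it suffices to connect two points of $A\setminus B$. Take a generic path between them in $A$, and consider a maximal subpath in $B$. It lies in a component $Y$ of $P\cap R_A\cap R_B$, and its ends $a,b$ lie on the connected set $\beta=\partial R_B\cap R_A$.

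The outer boundary of $Y$ is a Jordan curve in the rectangle $R_A\cap R_B$. It visits the boundary of this rectangle in cyclic order. Hence one of its two portions from $a$ to $b$ meets the boundary of the rectangle only in $\beta$. This portion consists of parts of $\beta$ and of arcs $I$ of $\partial P$ with both ends on $\beta$.

We reroute the path along this portion. Parts of $\beta$ are pushed slightly out of $R_B$, into $A\setminus B$. Each arc $I$ continues within $A$ beyond $R_B$ at both ends. Starting from a point just beyond one end, we grow an arc over $I$ until it passes the other end, and then shrink it to a point there. Every arc in this motion is contained in $A$ but not in $B$. The rerouted path thus stays in $A'\setminus B'$.
\end{proof}

\end{document}
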